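\documentclass[aps,prl,reprint,nofootinbib]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,slashed,booktabs}
\usepackage[hidelinks]{hyperref}
\newcommand{\M}{\bar M}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{The upper boundary of the parameter space for leptogenesis\\ with three heavy neutrinos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically how large the active-sterile mixing $U^2$ can be if three quasi-degenerate heavy neutrinos of mass $\M\geq10$ TeV generate the light neutrino masses and the baryon asymmetry. The answer is set by the size $\delta m$ that one tolerates for the one-loop correction to the light masses, through the scale $U_*^2=7.6\times10^{-4}\,(\delta m/0.05\,{\rm eV})^{1/2}(10\,{\rm TeV}/\M)^{3/2}$. For thermal initial conditions we construct solutions with $U^2=0.92\,U_*^2$. For $\delta m=0.05$ eV they exceed the maxima reported by numerical scans by a factor of about four in the total mixing and six to nine in the amplitude for $\mu\to e$ transitions. We also prove an upper bound on the asymmetry produced by the density matrix equations at large mixing with equilibrated lepton flavours. With decay rates that include quantum statistics it gives $U^2\leq1.42\,U_*^2$ for the same initial conditions, for any phases and small mass splittings. If $\delta m$ is not restricted, the viable region extends to the perturbative unitarity limit.
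\end{abstract}

\maketitle

\paragraph{\bf Introduction:}
Adding right-handed neutrinos $\nu_R$ to the Standard Model (SM) gives mass to the light neutrinos through the \emph{seesaw mechanism}~\cite{seesaw} and can produce the baryon asymmetry through \emph{leptogenesis}~\cite{FY}. Resonant decays~\cite{PU} and oscillations~\cite{ARS} make this possible for heavy neutrinos $N_i$ that are light enough to be probed at colliders or in charged lepton flavour violation. These signals grow with the mixing angles $\theta_{\alpha i}$, so the prospects for a test depend on the largest $U^2=\sum_{\alpha i}|\theta_{\alpha i}|^2$ that leptogenesis permits.

For $n=2$ heavy neutrinos this maximum has been studied numerically~\cite{KST} and analytically~\cite{HLRS}. For $n=3$ it is much larger. This was first seen in models where one lepton flavour is protected from washout~\cite{tau}, and then in a scan of the freeze-in regime~\cite{Abada}. Drewes, Georis and Klari\'c~\cite{DGK} scanned masses from 50 MeV to 70 TeV and attributed the enhancement to one weakly coupled combination of the $\nu_R$. Granelli, Klari\'c and Petcov~\cite{GKP} extended the scan to 500 TeV and to $\mu\to e$ transitions. Later work has treated flavour symmetries~\cite{sym} and masses below 100 GeV~\cite{GKP26,Fortin}. At low masses the scans already reach the experimental limits. In the multi-TeV range they do not, and the largest mixing found at 70 TeV is $U^2\simeq10^{-5}$~\cite{DGK,GKP}. A scan can only approach the boundary from the inside, and to our knowledge no upper limit has been derived for $n=3$.

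In the present work we locate the boundary above 10 TeV from both sides. We give explicit solutions outside the scanned region, and we prove a bound, analogous to that of Davidson and Ibarra~\cite{DI} for hierarchical spectra, which shows that they are close to optimal. All of our numbers follow from the formulae below, without numerical integration of the kinetic equations.

\paragraph{\bf Symmetry protected seesaws at large mixing:}
We consider
\begin{equation}
\mathcal L\supset-\tfrac12\overline{\nu_R^c}M_M\nu_R-\overline{\ell_L}\,\mathcal F\,\tilde\Phi\,\nu_R+{\rm h.c.},
\end{equation}
with $M_M={\rm diag}(M_1,M_2,M_3)$, and work at leading order in $|M_i-\M|/\M$. Let $F=\mathcal F(\M/M_M)^{1/2}$. Including the one-loop correction~\cite{loop,GKP26}, the light neutrino mass matrix for $\M\gg m_H$ is
\begin{align}
m_\nu&=-\frac{v^2}{\M}\,F\,[1-q(M_M)]\,F^T,\label{mnu}\\
q(M)&=\frac{3m_Z^2\ln(M^2/m_Z^2)+m_H^2\ln(M^2/m_H^2)}{32\pi^2v^2},\nonumber
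\end{align}
with $v=174$ GeV. We need the slope\footnote{The loop function written in \cite{Abada} is twice as large. With that normalisation $U_*^2$ is to be divided by $\sqrt2$.}
\begin{equation}
\lambda=\frac{dq}{d\ln M}=\frac{3m_Z^2+m_H^2}{16\pi^2v^2}=8.5\times10^{-3}.
\end{equation}

Large mixing is known to require an approximately conserved lepton number $\bar L$~\cite{Lbar}. The following basis makes this quantitative. Let $\sigma$ be the largest singular value of $F$, with unit vectors $u,p$ such that $Fu=\sigma p$ and $F^\dagger p=\sigma u$. Define
\begin{equation}
\zeta^2=\frac{\|FF^T\|}{\sigma^2}\simeq\frac{\|m_\nu^{\rm tree}\|}{U^2\M},
\end{equation}
where $\|\cdot\|$ is the operator norm. Near the boundary that we shall find, $\zeta^2\lesssim10^{-10}$. From $FF^Tp^*=\sigma Fu^*$ we get $|Fu^*|\leq\zeta^2\sigma$, and projecting on $p$ gives $|u^Tu|\leq\zeta^2$. With a suitable phase for $u$ there is a real orthonormal basis $o_1,o_2,o_3$ such that
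\begin{equation}
u=e_1\cos\beta+e_2\sin\beta,\quad e_{1,2}=\frac{o_1\pm io_2}{\sqrt2},\quad e_3=o_3,
\end{equation}
with $0\leq\beta\leq\pi/4$ and $\sin2\beta=u^Tu\leq\zeta^2$.

Write $F_j=Fe_j$. Since $u^*=e_2\cos\beta+e_1\sin\beta$, we have $|F_2|=\mathcal O(\zeta^2\sigma)$. The identity $FF^T=F_1F_2^T+F_2F_1^T+F_3F_3^T$ then gives $g\equiv|F_3|=\mathcal O(\zeta\sigma)$. For $Y=F^\dagger F$, the relation $u^\dagger Ye_3=0$ gives $Y_{13}=-Y_{23}\tan\beta$. Complex conjugation in the mass basis exchanges $e_1$ and $e_2$. In the basis $e_j$ we therefore have
\begin{equation}
Y\simeq{\rm diag}(\sigma^2,0,g^2),\qquad Y^*\simeq{\rm diag}(0,\sigma^2,g^2).\label{Y}
\end{equation}
Each omitted entry is at most of order $\zeta^2$ times the geometric mean of the corresponding diagonal entries of $Y+Y^*$. The states $e_{1,2}$ form a pseudo-Dirac pair with $\bar L=\pm1$. Its mixing and vacuum width are
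\begin{equation}
U^2=\frac{\sigma^2v^2}{\M^2},\qquad\Gamma_0=\frac{\sigma^2\M}{16\pi}=\frac{U^2\M^3}{16\pi v^2}.\label{width}
\end{equation}

The matrix $\mathcal M=(M_M^2-\M^2)/2\M$ is real in the mass basis. We fix $\M$ by $\mathcal M_{33}=0$ and rotate $o_{1,2}$ in their plane, which only rephases $e_{1,2}$, to make $\mathcal M_{13}$ real. Then
\begin{equation}
\mathcal M=\begin{pmatrix}\Delta&\mu&b\\ \mu^*&\Delta&b\\ b&b&0\end{pmatrix},\qquad\Delta,b\in\mathbb R.\label{calM}
\end{equation}
Conversely, every such matrix is real and symmetric in the basis $o_j$, so it corresponds to some choice of masses and of a real rotation.

The entry $\mu$ controls the loop correction. In \eqref{mnu}, the part $q_{11}=q_{22}$ of $q(M_M)$ rescales all light masses by a few per cent. We measure the remainder by
\begin{equation}
\delta m=\frac{v^2}{\M}\,\big\|F\,[q(M_M)-q_{11}]\,F^T\big\|.
\end{equation}
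The matrix element between $p^\dagger$ and $p^*$ shows that $\delta m\geq U^2\M|q_{12}|\cos2\beta$. Interpolation at the three eigenvalues gives $q(M_M)=c_0+c_1\mathcal M+c_2\mathcal M^2$, with real coefficients $c_1\simeq\lambda/\M$ and $c_2=\mathcal O(\lambda/\M^2)$. Hence $q_{12}=(c_1+2c_2\Delta)\mu+c_2b^2$. The last term is real, so
\begin{equation}
|\Im\mu|\leq\frac{\delta m}{\lambda U^2}.\label{mubound}
\end{equation}
For $\delta m=0.05$ eV and $U^2\M$ of a few GeV this requires $|\Im\mu|/\M\lesssim10^{-9}$. At such mixings, quasi-degeneracy alone does not guarantee radiative stability.

\paragraph{\bf Low scale leptogenesis at large mixing:}
We start from the quantum kinetic equations (21)--(26) of \cite{KST}, on which the scans \cite{DGK,GKP} are based. For a mode of momentum $k$ and energy $E$ they involve
\begin{gather}
H=\frac{\M}{E}\mathcal M+h_+Y+h_-Y^*,\nonumber\\
\Gamma=\gamma_+Y+\gamma_-Y^*,\qquad Q=\gamma_+Y-\gamma_-Y^*.
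\end{gather}
The thermal mass coefficients $h_\pm$ and the rates $\gamma_\pm>0$ depend on $k$ and on the temperature $T$. In vacuum $\gamma_\pm=\gamma_0\equiv\M^2/(16\pi E)$. We set $\Gamma_\pm=\sigma^2\gamma_\pm$.

To judge which terms matter, we express the observed asymmetry $Y_B=8.7\times10^{-11}$ in units of the equilibrium yield $n_0/s=3.9\times10^{-3}$ of one relativistic Majorana fermion,
\begin{equation}
\epsilon_{\rm obs}=\frac{Y_B}{(28/79)\,n_0/s}=6.3\times10^{-8}.
\end{equation}
We make three approximations.

$i)$ We use $F$ in place of $\mathcal F$ in $Y$. Compared with the effect of $\mathcal M$ in $H$, the difference is of relative order $\Gamma_0/\M$. The kinetic equations already omit such terms, because they evaluate $\gamma_\pm$ at a common mass.

$ii)$ We use \eqref{Y}, since $\zeta^2\ll\epsilon_{\rm obs}$.

$iii)$ We give the three lepton flavours a common chemical potential $\xi T$. The pair redistributes an excess in flavour $\alpha$ at a rate proportional to $\sigma^2U_\alpha^2/U^2$, where $U_\alpha^2=\sum_i|\theta_{\alpha i}|^2$. The coupling $F_3$, which creates such an excess and can convert it into total lepton number, acts at a rate proportional to $g^2$ with the same Boltzmann factor. The error is thus of order $\zeta^2U^2/U_\alpha^2$ per heavy neutrino. This is negligible if all $U_\alpha^2/U^2\gg10^{-3}$.

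Let $f$ be the Fermi-Dirac distribution and $\phi=f(1-f)$. Let $\rho$ be the deviation from equilibrium of the density matrix for one helicity, and $\rho'$ the transpose, in the basis $e_j$, of that for the other. In comoving variables the equations become
\begin{subequations}\label{qke}
\begin{align}
\dot\rho&=-\dot f-i[H,\rho]-\tfrac12\{\Gamma,\rho\}+\xi\phi\,Q,\\
\dot\rho'&=-\dot f-i[H^T,\rho']-\tfrac12\{\Gamma,\rho'\}-\xi\phi\,Q,\\
\dot n_L&=\int_k\big[\Tr Q(\rho-\rho')-2\xi\phi\Tr\Gamma\big].
\end{align}
\end{subequations}
Here $\int_k=\int d^3k/(2\pi)^3$, $\dot f\leq0$, and $n_L=\chi\xi$ is the density of $L-B$. The susceptibility is $\chi=79T^3/66$ when all SM interactions are in equilibrium. The matrices $\Gamma$ and $Q$ are diagonal with $|Q_{jj}|\leq\Gamma_{jj}$, and $H^T$ differs from $H$ only by $\mu\to\mu^*$.

We take $n_L=0$ at the initial time $t_i$. Thermal initial conditions mean $\rho=\rho'=0$, and vanishing ones mean $\rho=\rho'=-f$. The final time $t_f$ is that of sphaleron freeze-out, $T=131.7$ GeV~\cite{sph}. Leptogenesis succeeds if $|n_L(t_f)|\geq\epsilon_{\rm obs}n_0$, since the sign can be reversed by $\mu\to\mu^*$. We write $z=\M/T$, and $\mathcal H=\M^2/(7.1\times10^{17}\,{\rm GeV})$ for the Hubble rate at $z=1$.

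\paragraph{\bf Results:}
We first bound the asymmetry and then construct solutions that nearly saturate the bound.

\emph{Upper bound.}
Let $\gamma_>$ and $\gamma_<$ be the larger and the smaller of $\gamma_\pm$. Put $\tau=-\dot f/(\sigma^2\gamma_>)$ and define
\begin{align}
r&=\sup_{k,t}\frac{\gamma_0}{\sqrt{\gamma_+\gamma_-}},\qquad\eta=4r\,\frac{|\Im\mu|}{\Gamma_0},\nonumber\\
\mathcal N&=\frac{2}{n_0}\int dt\int_k(-\dot f)\Big(2-\frac{\gamma_<}{\gamma_>}\Big),\\
\delta\mathcal N&=\frac{6}{n_0}\int_k\Big(\tau(t_i)+\int dt\,|\dot\tau|\Big).\nonumber
\end{align}
Since $2\int dt\int_k(-\dot f)\leq n_0$, we have $\mathcal N\leq2$, and $\mathcal N\leq1$ if $\gamma_+=\gamma_-$. We claim that, for all $\Delta,b,\mu$, all $g^2\leq\sigma^2/2$, and arbitrary functions $h_\pm$, $\gamma_\pm>0$ and $\chi>0$, the solution of \eqref{qke} obeys
\begin{equation}
|n_L(t_f)|\leq(\mathcal N+\delta\mathcal N+3\vartheta)\,\eta\,n_0,\label{theorem}
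\end{equation}
where $\vartheta=0$ for thermal and $\vartheta=1$ for vanishing initial conditions. The proof has four steps and involves no further approximation.

\emph{Step 1.} Let a real function $a(t)$ and Hermitian matrices $A(t,k)$, $A'(t,k)$ solve the adjoint equations
\begin{subequations}\label{adj}
\begin{align}
\dot A&=-i[H,A]+\tfrac12\{\Gamma,A\}-aQ,\\
\dot A'&=-i[H^T,A']+\tfrac12\{\Gamma,A'\}-aQ,\\
\chi\dot a&=\int_k\phi\,\big[2a\Tr\Gamma-\Tr Q(A+A')\big],\label{adjc}
\end{align}
\end{subequations}
with $a=1$ and $A=A'=0$ at $t_f$. Set $B=A-A'$. By \eqref{qke} and \eqref{adj}, the time derivative of $an_L+\int_k\Tr(A\rho-A'\rho')$ equals $-\int_k\dot f\Tr B$. Therefore
\begin{equation}
n_L(t_f)=\int dt\int_k(-\dot f)\Tr B-\vartheta\int_kf\Tr B\,\Big|_{t_i}.\label{dual}
\end{equation}

\emph{Step 2.} We show that $|a|\leq1$. Fix $k$, a time $t_0$ and a unit vector $\psi_0$. Let $\psi$ solve $i\dot\psi=(H-i\Gamma/2)\psi$ with $\psi(t_0)=\psi_0$, and define $\psi'$ in the same way with $H^T$. Then $d(\psi^\dagger A\psi)/dt=-a\,\psi^\dagger Q\psi$ and $d|\psi|^2/dt=-\psi^\dagger\Gamma\psi$, so
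\begin{align}
\psi_0^\dagger A(t_0)\psi_0&=\int_{t_0}^{t_f}dt\;a\,\psi^\dagger Q\psi,\label{Arep}\\
\|\psi\|_\Gamma^2&\equiv\int_{t_0}^{t_f}dt\;\psi^\dagger\Gamma\psi\leq1.\nonumber
\end{align}
The same holds for $A'$ and $\psi'$. Thus $\|A\|,\|A'\|\leq a_m\equiv\max_t|a|$. Equation \eqref{adjc} consequently has the form $\dot a=W(a-\tilde a)$ with $W\geq0$ and $|\tilde a|\leq a_m$. Integrating backwards gives $|a(t)|\leq e^{-I}+(1-e^{-I})a_m$, where $I=\int_t^{t_f}W$. At the time where $|a|$ is largest, this implies $a_m\leq1$.

\emph{Step 3.} We show that $\|B\|\leq2\eta$, using an energy estimate of the kind familiar from Kato's theory of smooth perturbations~\cite{Kato}. The difference $y=\psi-\psi'$ vanishes at $t_0$ and satisfies
\begin{equation}
\frac{d|y|^2}{dt}=-y^\dagger\Gamma y+2\Im\big[y^\dagger(H-H^T)\psi'\big].\label{energy}
\end{equation}
The matrix $H-H^T$ connects only the two strongly damped states. The last term is therefore at most
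\begin{equation*}
\frac{4\M|\Im\mu|}{E}\big(|y_1\psi_2'|+|y_2\psi_1'|\big)\leq\eta\sqrt{y^\dagger\Gamma y\;\psi'^\dagger\Gamma\psi'} .
\end{equation*}
Integrating \eqref{energy} and using the Cauchy-Schwarz inequality gives $\|y\|_\Gamma^2\leq\eta\|y\|_\Gamma\|\psi'\|_\Gamma$, hence $\|y\|_\Gamma\leq\eta$. From \eqref{Arep} and Step 2,
\begin{equation}
|\psi_0^\dagger B\psi_0|=\Big|\int dt\,a\Re\big[y^\dagger Q(\psi+\psi')\big]\Big|\leq2\eta.
\end{equation}
In particular, the last term in \eqref{dual} is at most $3\vartheta\eta n_0$ in magnitude.

\emph{Step 4.} The traces of \eqref{adj} give $\Tr\dot B=\Tr\Gamma B$. Hence
\begin{equation}
-\dot f\Tr B=-\dot f\Tr\Big[\Big(1-\frac{\Gamma}{\sigma^2\gamma_>}\Big)B\Big]+\tau\Tr\dot B.
\end{equation}
The matrix in round brackets is positive semidefinite with trace at most $2-\gamma_</\gamma_>$. The first term thus contributes at most $\mathcal N\eta n_0$ to \eqref{dual}. We integrate the second by parts and use $B(t_f)=0$ and $|\Tr B|\leq6\eta$. It contributes at most $\delta\mathcal N\eta n_0$, which completes the proof of \eqref{theorem}.

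The term $\delta\mathcal N$ is of order $\mathcal H/\Gamma_0\sim10^{-12}$ near the boundary, and we drop it. Combining \eqref{theorem} with \eqref{width} and \eqref{mubound}, leptogenesis requires
\begin{equation}
U^2\leq\sqrt{r\,(\mathcal N+3\vartheta)}\;U_*^2,\label{ceiling}
\end{equation}
where
\begin{align}
U_*^2&=\left(\frac{64\pi v^2\,\delta m}{\lambda\,\epsilon_{\rm obs}\,\M^3}\right)^{1/2}\label{Ustar}\\
&=7.6\times10^{-4}\left(\frac{\delta m}{0.05\,{\rm eV}}\right)^{1/2}\left(\frac{10\,{\rm TeV}}{\M}\right)^{3/2}.\nonumber
\end{align}

The constant $r$ can be found exactly for decays and inverse decays with massless leptons and Higgs bosons. Let $x_c=(E+ck)/2T$, and let $\langle\cdot\rangle$ denote the average over the cosine $c\in[-1,1]$ of the decay angle. With $f_{F,B}(x)=1/(e^x\pm1)$,
\begin{align}
\gamma_\pm/\gamma_0&=\big\langle(1\pm c)\,[1-f_F(x_c)+f_B(x_{-c})]\big\rangle\nonumber\\
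&=\langle\coth x_c\rangle\mp\langle c/\sinh x_c\rangle.\label{rates}
\end{align}
Using $|c|\leq1$ and then the Cauchy-Schwarz inequality,
\begin{equation}
\frac{\gamma_+\gamma_-}{\gamma_0^2}\geq\Big\langle\coth\frac{x_c}2\Big\rangle\Big\langle\tanh\frac{x_c}2\Big\rangle\geq1.
\end{equation}
Equality is approached at low temperature, so $r=1$. Adding scattering rates cannot increase $r$.

\emph{Explicit solutions.}
Take normal ordering with $m_{\rm lightest}=0$. Let $V_{2,3}$ be the columns of the light neutrino mixing matrix, including the Majorana phase, and $w_\pm=\sqrt{m_3}\,V_3\pm i\sqrt{m_2}\,V_2$. The observed mass matrix is $(w_+w_-^T+w_-w_+^T)/2$. We choose $\Delta=0$, $\mu$ imaginary, $|\mu|,b\ll\Gamma_0$, and
\begin{equation}
F_1=\sigma e^{i\alpha}\frac{w_+}{|w_+|},\quad F_2=C\,(w_--xw_+),\quad F_3=0.\label{choice}
\end{equation}
Here $x=\lambda\mu U^2e^{2i\alpha}/(m_2+m_3)$, and $C$ is fixed by $-2(1-q_{11})(v^2/\M)F_1F_2^T=w_+(w_--xw_+)^T$. The part of \eqref{mnu} proportional to $1-q_{11}$ then equals the observed matrix minus $xw_+w_+^T$. The part proportional to $q_{12}$ equals $xw_+w_+^T$. The oscillation data are thus reproduced at one loop, and $\delta m=\lambda U^2|\mu|$ saturates \eqref{mubound}.

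The state $e_3$ now decays only through its mass mixing with the pair. We first set $\xi=0$. All entries of $\rho$ other than $\rho_{33}$ relax at rates of order $\Gamma_\pm$ and can be eliminated, with errors of order $\mathcal H/\Gamma_0$ and $b^2/\Gamma_0^2$. This gives $\rho=\rho_{33}\psi\psi^\dagger$ plus the small lag $-\dot f/\Gamma_\pm$ of the pair. The lag cancels in $\Tr Q(\rho-\rho')$, because the phase of $\mu$ can be removed when $b=0$. The vector $\psi=(\psi_1,\psi_2,1)$ solves the first two rows of $(H-i\Gamma/2)\psi=0$. To first order in $\mu$,
\begin{equation}
\psi_1=-b_k\frac{D_--\mu_k}{D_+D_-},\qquad\psi_2=-b_k\frac{D_+-\mu_k^*}{D_+D_-},
\end{equation}
where $(b_k,\mu_k)=(b,\mu)\M/E$ and $D_\pm=\sigma^2h_\pm-i\Gamma_\pm/2$. For $\rho'$ one replaces $\mu$ by $\mu^*$. Evaluating $\psi^\dagger\Gamma\psi$ and $\psi^\dagger Q\psi$, we obtain $\rho'_{33}=\rho_{33}$ and
\begin{align}
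\dot\rho_{33}&=-\dot f-\Gamma_3\rho_{33},\qquad\dot n_L=2\int_k\epsilon\,\Gamma_3\,\rho_{33},\label{slow}\\
\Gamma_3&=b_k^2\left(\frac{\Gamma_+}{|D_+|^2}+\frac{\Gamma_-}{|D_-|^2}\right)\;\to\;\frac{8b^2}{\Gamma_0}\frac{\M}{E},\\
\epsilon&=\frac{2\Gamma_+\Gamma_-\Im\mu_k}{\Gamma_+|D_-|^2+\Gamma_-|D_+|^2}\;\to\;\epsilon_0=\frac{4\Im\mu}{\Gamma_0}.
\end{align}
The arrows give the limit $T\ll\M$. The asymmetry per decay is independent of $b$, and $|\epsilon_0|$ equals $\eta$ with $r=1$. We can therefore use $b$ to delay the decays at no cost. Writing $n_L(t_f)=\kappa\epsilon_0n_0$, the observed asymmetry is obtained at
\begin{equation}
U^2=\sqrt\kappa\;U_*^2.\label{attained}
\end{equation}

We take thermal initial conditions, $\M\geq10$ TeV and $K\equiv8b^2/(\Gamma_0\mathcal H)=1.5\times10^{-3}$. The efficiency $\kappa$ is then bounded as follows.

\emph{Early times, $z<7$.} We have $\rho_{33}\geq0$, and the sign of $\epsilon$ is the same for all $h_\pm$ and $\gamma_\pm$. Early decays can only add to the asymmetry, and we discard them. The first line of \eqref{rates} gives $\gamma_\pm\geq\gamma_0/2$, so $\Gamma_3\leq2K\mathcal H$. With $t=z^2/2\mathcal H$, a fraction of at least $e^{-49K}=0.929$ of the initial population survives to $z=7$.

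\emph{Late times, $z>7$.} The rates are close to their vacuum values. The pair is shifted by $\sigma^2\langle\Phi^\dagger\Phi\rangle/2\M$, with $\langle\Phi^\dagger\Phi\rangle=T^2/6$. In units of $\Gamma_0/2$ the shift is $8\pi/(3z^2)<0.18$, and the Higgs condensate adds less than $0.02$. Thus $\epsilon$ and $\Gamma_3$ are within $5\%$ of their limits. Sphalerons freeze out at $z\gtrsim76$, when the undecayed fraction is at most $0.015$.

\emph{Washout.} The Yukawa interactions of the pair conserve $\bar L$. Restoring $\xi$, this charge is lost at the rate $2\xi\int_k\phi\,(\Gamma_3+4R)$. Here $R=|\mu_k|^2(\Gamma_++\Gamma_-)/|D_+-D_-^*|^2$ is the rate of overdamped $e_1\to e_2$ transitions, whose smallness is known from~\cite{BHJ}. With vacuum rates and Boltzmann statistics, the washout exponent integrated over all times is
\begin{equation*}
\frac{66}{79\pi^2}\Big(K+\frac{8|\mu|^2}{\Gamma_0\mathcal H}\Big)\!\int_0^\infty\!\! dz\,z^3K_1(z)=0.40\Big(K+\frac{\epsilon_0^2\Gamma_0}{2\mathcal H}\Big),
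\end{equation*}
where $K_1$ is a Bessel function. Along \eqref{attained} with $\delta m=0.05$ eV this is below $0.005$. Even for $\Gamma_0=\M/2$ it is at most about $0.04$, and only $5\%$ of the integral comes from $z>7$. Washout is thus negligible, and approximation $iii)$ plays no role for these solutions.

Together these give $\kappa\geq(0.929-0.015)\times0.95\times0.99>0.85$. Leptogenesis is therefore feasible at
\begin{equation}
U^2=0.92\,U_*^2.\label{final}
\end{equation}
An example with $\delta m=0.05$ eV is $\M=10$ TeV, $U^2=6.9\times10^{-4}$, $|\mu|=8.5$ keV and $b=3.5$ keV. It has $\Gamma_0=450$ GeV and $|\epsilon_0|=7.5\times10^{-8}$.

\begin{table}[t]
\centering
\begin{tabular}{lccc}
\toprule
$\M$ & 20 TeV & 70 TeV & 300 TeV\\
\midrule
$U^2$, scan & -- & $\simeq10^{-5}$ & --\\
$U^2$, Eq.~\eqref{final} & $2.4\times10^{-4}$ & $3.7\times10^{-5}$ & $4.2\times10^{-6}$\\
$U^2$, limit \eqref{ceiling} & $3.8\times10^{-4}$ & $5.8\times10^{-5}$ & $6.5\times10^{-6}$\\
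\midrule
$U_{e\mu}$, scan & $8\times10^{-6}$ & $1.5\times10^{-6}$ & $2\times10^{-7}$\\
$U_{e\mu}$, $\kappa=0.03$ & $1.4\times10^{-5}$ & $2.1\times10^{-6}$ & $2.4\times10^{-7}$\\
$U_{e\mu}$, Eq.~\eqref{final} & $7.4\times10^{-5}$ & $1.1\times10^{-5}$ & $1.3\times10^{-6}$\\
\bottomrule
\end{tabular}
\caption{Largest mixings for $m_{\rm lightest}=0$ and $\delta m=0.05$ eV, before laboratory constraints. The limit uses $r=1$, $\mathcal N=2$, $\vartheta=0$. The scan values are those quoted in the text of \cite{GKP}, where the value of $U^2$ is taken from \cite{DGK}. The first two scan values of $U_{e\mu}$ refer to vanishing initial conditions, and are reached at slightly larger masses for thermal ones. The third refers to both.}
\label{tab}
\end{table}

\emph{Comparison with the scans.}
Ref.~\cite{GKP} rejects points whose radiative corrections are comparable to the tree level masses. A standard measure of this is the shift of the mass eigenvalues~\cite{Abada}. In the basis $V_{2,3}$, subtracting $xw_+w_+^T$ from the observed matrix leaves the determinant unchanged. It changes the sum of the squared masses by
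\begin{equation*}
|x|^2(m_2+m_3)^2-2(m_3^2-m_2^2)\Re x.
\end{equation*}
This vanishes if we use the free phase $\alpha$ to set $\cos(\arg x)=\delta m/[2(m_3-m_2)]$, which equals $0.6$ for $\delta m=0.05$ eV. The loop then rotates the eigenvectors, but changes the eigenvalues only by the factor $1-q_{11}$ that all quasi-degenerate points share. We therefore use $\delta m=0.05$ eV in Table~\ref{tab}. Other choices rescale our entries by $\sqrt{\delta m}$.

The amplitude for $\mu\to e$ transitions is proportional to $U_{e\mu}=|\sum_i\theta_{ei}\theta_{\mu i}^*|$. For \eqref{choice} this is $U^2|w_{+e}w_{+\mu}|/|w_+|^2$. With the oscillation parameters of \cite{GKP}, a vanishing Dirac phase and constructive interference,
\begin{equation*}
\frac{U_{e\mu}}{U^2}=\frac{(0.149+0.226)(0.749+0.200)}{1.172}=0.30.
\end{equation*}

As a check on the normalisation, consider $K=30$. The washout then corresponds to a decay parameter $264K/79\pi^2\simeq10$ in the standard Boltzmann equation. For this value the efficiency is $\kappa\simeq0.03$ for either initial condition~\cite{BDP}. This estimate reproduces the three scan values of $U_{e\mu}$ to within a factor of two, see Table~\ref{tab}.

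\paragraph{\bf Discussion and conclusion:}
For three quasi-degenerate heavy neutrinos with $\M\geq10$ TeV we have obtained the following results.
\begin{itemize}
\item[1)] For thermal initial conditions and $m_{\rm lightest}=0$, leptogenesis is feasible at $U^2=0.92\,U_*^2$. For $\delta m=0.05$ eV this is about four times the largest mixing previously found at 70 TeV. The amplitude $U_{e\mu}$ grows by a factor of six to nine.
\item[2)] For any $m_{\rm lightest}$ and either ordering, no solution of \eqref{qke} exceeds \eqref{ceiling}. With the rates \eqref{rates} the limit is $1.42\,U_*^2$ for thermal and $2.24\,U_*^2$ for vanishing initial conditions. With vacuum rates the thermal limit is $U_*^2$, which fixes the boundary to within $8\%$.
\item[3)] If $\delta m$ is not restricted, the kinetic equations permit leptogenesis up to the unitarity limit $\Gamma_0=\M/2$ used in \cite{DGK}. This is $U^2=8\pi v^2/\M^2$, or $1.5\times10^{-4}$ at 70 TeV.
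\end{itemize}

Point 3) follows from the same construction with $|\epsilon_0|=7.5\times10^{-8}$ held fixed, which needs relative mass splittings of only about $10^{-8}$. It shows that radiative stability sets the boundary in this mass range. The asymmetry requires lepton number violation within the pair, as expected from~\cite{NW}, and the same violation feeds into $m_\nu$. Decays of a weakly coupled neutrino with a strongly coupled pair in the loop have been considered before~\cite{HLNPS,tau,RPR}. What we add is the optimal configuration, in which the weakly coupled state sits at the centre of the broad resonance and decays late, and the bound \eqref{theorem}, which covers oscillations, level crossings and washout at once.

The late decay requires $g^2v^2/\M\ll10^{-6}$ eV. This implies an almost massless lightest neutrino. It also confines two real Casas-Ibarra angles~\cite{CI} to intervals of order $10^{-2}$, which may explain why scans with flat priors did not reach these solutions. The requirement is consistent with the observation in \cite{DGK} that $m_{\rm lightest}=0$ and thermal initial conditions favour large mixing. The small parameters $\mu$, $b$ and $g$ are protected by symmetries, while the pole mass difference $\Delta$ only has to be small compared with $\Gamma_0$, which is at least several per cent of $\M$.

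The results have the following limitations. Inequality \eqref{theorem} is exact for \eqref{qke}, but the reduction to \eqref{qke} rests on the power counting $i)$--$iii)$. The upper limit therefore does not cover points where one lepton flavour almost decouples from the pair~\cite{tau}. We have not evaluated $r$ for resummed rates~\cite{GL}, in which thermal masses restrict the decay kinematics at $T\gtrsim\M$. This could weaken the limit by $\sqrt r$, but it hardly affects the explicit solutions, whose decays occur at $T\ll\M$. As in the scans, corrections of relative order $\Gamma_0/\M\simeq0.05\,(\M/10\,{\rm TeV})^{1/2}$ are omitted. The kinetic equations also neglect the entropy released in the decays. We estimate it as $(n_0/s)\sqrt{\pi/2K}\simeq13\%$, which would lower \eqref{final} by $6\%$.

In summary, the largest mixing compatible with leptogenesis and radiatively stable neutrino masses follows the law \eqref{Ustar}, and lies well above the values found in scans. The MEG~II sensitivity $U_{e\mu}\simeq8\times10^{-6}$ was found in \cite{GKP} to probe leptogenesis up to masses of about 20 TeV. For the solutions given here it does so up to about 90 TeV, and the $\mu\to e\gamma$ rates compatible with leptogenesis are larger by a factor of about forty or more.

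\end{document}
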